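\documentclass{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\trop}{trop}

\begin{document}

\title{Bitangents of tropical plane curves of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a tropical Pl\"ucker formula: every tropical plane curve of degree $d\ge4$, smooth or not, has $d(d-2)(d^2-9)/8$ classes of bitangent lines, counted with explicit positive integer multiplicities. We also show that a class of multiplicity $m$ lifts to exactly $4m$ algebraic bitangents, in every residue characteristic.
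\end{abstract}

\maketitle

\section{Introduction}

By a formula of Pl\"ucker \cite{Pl}, a general complex plane curve of degree $d\ge4$ has $4N_d$ bitangent lines, where
\[
N_d=\frac{d(d-2)(d^2-9)}{8}.
\]
Thus $N_4=7$, $N_5=30$ and $N_6=81$. Baker, Len, Morrison, Pflueger and Ren \cite{BLMPR} found that the bitangents of a smooth tropical quartic, although often infinite in number, fall into exactly seven classes. We extend their count to every degree, without assuming that the curve is smooth or generic.

\begin{theorem*}(\ref{thm:count})
Every tropical plane curve of degree $d\ge4$ has exactly $N_d$ bitangent classes, counted with multiplicity. The multiplicity of each class is a positive integer.
\end{theorem*}

\begin{theorem*}(\ref{thm:lift})
Let $X$ be a plane curve with finitely many bitangents, over an algebraically closed and non-trivially valued non-Archimedean field. Suppose that its tropicalization $C$ has degree $d=\deg X\ge4$. Then each bitangent class of $C$ of multiplicity $m$ is the specialization of exactly $4m$ bitangents of $X$, counted with multiplicity.
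\end{theorem*}

Classes are introduced in Definition~\ref{def:class}. Their multiplicities are given by a local combinatorial formula in Definition~\ref{def:mult}. The first theorem implies that there are at most $N_d$ classes. This bound is attained in every degree, but for each $d\ge5$ some smooth curves have fewer classes, so the multiplicities cannot be dropped (Proposition~\ref{prop:sharp}).

\medskip

For smooth tropical quartics, the second theorem was conjectured in \cite{BLMPR}. Chan and Jiradilok \cite{CJ} treated the $K_4$-curves, and the conjecture was then proved by Jensen and Len \cite{JL} and, for generic curves, by Len and Markwig \cite{LM}. Cueto and Markwig \cite{CM} classified the shapes of the seven classes. Lee and Len \cite{LL} gave a weighted count for non-smooth quartics and conjectured the corresponding lifting statement, to which we return after Corollary~\ref{cor:family}. Analogous results for tritangents of space sextics appear in \cite{CLMR}. All of these counts rest on theta characteristics, which no longer govern bitangents when $d\ge5$. In higher degree, \cite{LM} computes the lifts of individual bitangents to generic smooth curves, but we know of no earlier count of the classes.

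\medskip

We replace theta characteristics by the dual curve. Its tropicalization was described by Ilten and Len \cite{IL} in the smooth case, and its cusps correspond to the inflection points studied by Brugall\'e and L\'opez de Medrano \cite{BL}. Our multiplicity is a local form of Yuran's Pl\"ucker formula for Newton polygons \cite{Yu}; he asks there for an interpretation of that formula as a weighted tropical count. The factor $4$ comes from characteristic $2$. Pacini and Testa \cite{PT} proposed reduction to a special characteristic as an explanation for tropical counts such as the number $7$. We carry the divisibility from characteristic $2$ to each individual class along a path of valuations. In particular, our proof of integrality is algebraic, and it uses Pl\"ucker's formula. The proof of positivity is combinatorial.

\section{Preliminaries}

We refer to \cite{MS} for background on tropical curves and stable intersections.

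\subsection{Tropical plane curves and their bitangents}

We identify $\R^2$ with $\R^3/\R(1,1,1)$, so that the standard basis becomes $e_0=(-1,-1)$, $e_1=(1,0)$, $e_2=(0,1)$. ``By symmetry'' refers to permutations of the three indices. A \emph{tropical plane curve} $C$ is the weighted corner locus of
\[
F(p)=\max_m\,(c_m+\langle m,p\rangle),
\]
where $m=(m_0,m_1,m_2)$ runs over the lattice points of a two-dimensional lattice polygon, written homogeneously. We always take $c$ to be the restriction of a concave function. The curve has \emph{degree $d$} if its polygon is $d\Delta$, where $\Delta=\conv\{(0,0),(1,0),(0,1)\}$. It is \emph{smooth} if the dual subdivision is a unimodular triangulation. Adding a small generic strictly concave function to $c$ makes any curve smooth. The edges at a vertex $v$ point along the outer normals of the dual cell $Q_v$. An edge parallel to some $e_i$ is called \emph{axial}, and so is its dual edge.

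The tropical line $L_v$ with vertex $v$ consists of the three \emph{legs} $v-\R_{\ge0}e_i$. We write $\Lambda=-L_0$ and $H_i=\R e_i$. The stable intersection number of balanced fans is denoted $S\cdot S'$. For nonzero fans with positive weights, it is positive unless both lie on the same Euclidean line.

For a connected component $K$ of $L_v\cap C$, let $\mu(K)$ be its total stable intersection multiplicity. We say that $L_v$ is \emph{tangent} at $p\in K$ if $\mu(K)\ge2$. Continuity of stable intersections gives the following property.

\begin{itemize}
\item[(S)] Fix a small $\eta>0$, and let $U_K$ be the $\eta$-neighborhood of $K$. If $(v',c')$ is close to $(v,c)$, then $L_{v'}\cap C'$ lies in the union of the $U_K$, and its components in $U_K$ have total multiplicity $\mu(K)$.
\end{itemize}

\begin{definition}\label{def:class}
Let $p,q$ lie in the components $K,K'$ of $L_v\cap C$. The pair $(v,p+q)$ is a \emph{bitangent} of \emph{type} $(v;K,K')$ if either $K\ne K'$ and $\mu(K),\mu(K')\ge2$, or $K=K'$ and $\mu(K)\ge4$. The bitangents form a subset $\B(C)$ of $\R^2\times\operatorname{Sym}^2\R^2$, whose connected components are the \emph{bitangent classes}.
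\end{definition}

The set $\B(C)$ is described by linear inequalities, and it is closed by (S). Hence there are finitely many classes, each open and closed in $\B(C)$. All bitangents of one type lie in the same class.

For a quartic the line determines the type, and we recover the usual classes \cite{BLMPR,CM}. In higher degree a line may be tangent along three or more components, and our classes remember which two have been chosen. The classes of unmarked lines used in \cite{LM} are unions of ours, so both main theorems hold for them too, with the multiplicities added.

\subsection{Lattice polygons}

Let $Q$ be a lattice polygon, considered up to translation, and let $S$ be its weighted normal fan. We use the following invariants:
\begin{itemize}
\item the normalized area $A=S\cdot S$ and the widths $\omega_i=S\cdot H_i$;
\item the numbers $k=S\cdot L_0$ and $k'=S\cdot\Lambda$, which are the sizes of the smallest dilates of $\Delta$ and $-\Delta$ containing $Q$;
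\item the lattice lengths $s_i$ and $t_i$ of the faces with outer normals $-e_i$ and $e_i$, and their sums $s$ and $t$.
\end{itemize}
Explicitly, $k=\max(x+y)-\min x-\min y$ and $k'=\max x+\max y-\min(x+y)$ on $Q$. Therefore $k+k'=\omega_0+\omega_1+\omega_2$. We also have
\begin{equation}\label{eq:trap}
A\ge\omega_i(s_i+t_i),\qquad\text{with equality if }\omega_i=1.
\end{equation}
Put
\[
\Phi_0=S+A\Lambda-\sum_i s_iH_i,\qquad n_i=\Phi_0\cdot H_i=\omega_i+A-(s-s_i),
\]
and define $b_0(Q)$ by
\begin{equation}\label{eq:b0}
\begin{aligned}
2b_0(Q)&=\Phi_0\cdot\Phi_0-10A+6s+2t\\
&=A^2+(2k'-2s-9)A-2\sum_i s_i\omega_i+2\sum_{i<j}s_is_j+6s+2t.
\end{aligned}
\end{equation}
This is the expression in \cite[Theorem 1.3]{Yu}; we use it only as a definition. Substitution gives $b_0(d\Delta)=4N_d$ for every $d\ge1$. In particular $b_0(\Delta)=4$. It also gives $b_0(-\Delta)=0$.

\begin{lemma}\label{lem:uni}
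Let $Q\ne\pm\Delta$ be a unimodular triangle with $\alpha$ axial edges. Then $k=k'$, and either $\alpha=2$ and $k=2$, or $\alpha=1$ and $k\ge3$, or $\alpha=0$ and $k\ge5$. Moreover $s\le1$ and $b_0(Q)=k-4+\alpha\ge0$.
\end{lemma}

\begin{proof}
The edge directions of $Q$ and of $\Delta$ form distinct triangles of the Farey tessellation, and these do not cross. By symmetry, then, $Q=\conv\{0,u,u+u'\}$ with $u,u'$ in the closed positive quadrant. Both $k$ and $k'$ equal the coordinate sum of $u+u'$. The vector $u$ is axial exactly when its coordinate sum is $1$, and the only primitive vector with sum $2$ is $(1,1)$. This gives the three cases. If $s\ge2$ then $Q=\Delta$. The value of $b_0$ now follows from \eqref{eq:b0}.
\end{proof}

\begin{lemma}\label{lem:n}
If $Q\ne\Delta$ and $s_i>0$, then $n_i\ge2$. If moreover $n_i=2$ and $k\ge3$, then $Q$ is a unimodular triangle.
\end{lemma}

\begin{proof}
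Write the lattice perimeter as $s+o$. Pick's formula gives $n_i\ge\omega_i+s_i+o-2$. Place $Q$ in $k\Delta$. Each corner of $k\Delta$ missed by $Q$ contributes at least $1$ to $o$. If $o=0$, then $\omega_i=s_i=k$. If $o=1$, then $\omega_i=k$ or $s_i=k$. In both cases $n_i\ge k\ge2$.

If $o\ge2$, then $n_i\ge2$, and equality forces $\omega_i=s_i=1$ and $o=2$. In that case $Q$ is a unimodular triangle, or a unit parallelogram with axial sides, for which $k=2$.
\end{proof}

\section{The multiplicity of a bitangent class}

In this section $C$ may have any Newton polygon. For a vertex $w$, we write $A(w)$, $s_i(w)$ and so on for the invariants of $Q_w$. Let $r_i(w)=s_i(w)$ if $w$ has an unbounded edge in direction $-e_i$, and let $r_i(w)=0$ otherwise. Set $\rho_i(w)=A(w)-r_i(w)$. By \eqref{eq:trap}, $\rho_i(w)\ge0$, and
\begin{equation}\label{eq:rho}
\rho_i(w)=0\iff \omega_i(w)=1\text{ and no edge at $w$ parallel to $e_i$ survives in }C^\circ,
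\end{equation}
where $C^\circ$ is $C$ with its open rays in the directions $-e_0,-e_1,-e_2$ deleted.

Form a graph $G$ by attaching to $C^\circ$, at each vertex $w$ and for each $i$ with $\rho_i(w)>0$, a ray of direction $e_i$ and weight $\rho_i(w)$. The graph $G$ is connected, and its natural map $\gamma\colon G\to\R^2$ is balanced. We think of $\gamma(G)$ as the dual curve. Let $p\colon G\to C$ contract the new rays. Then $p(x)\in L_{\gamma(x)}\cap C$ for all $x\in G$.

For a component $K$ of $L_v\cap C$, let $\Phi(v,K)$ be the sum of the stars of $G$ at the points $x$ with $\gamma(x)=v$ and $p(x)\in K$. This is a balanced fan. It lies on a Euclidean line unless $v$ is a vertex of $C$ belonging to $K$.

\begin{definition}\label{def:mult}
For distinct components $K,K'$ of $L_v\cap C$, put
\[
b(v;K,K')=\Phi(v,K)\cdot\Phi(v,K').
\]
If $v$ is a vertex of $C$ and $v\in K$, put
\[
b(v;K,K)=\tfrac12\bigl(\Phi(v,K)\cdot\Phi(v,K)-\chi(v)\bigr),\qquad
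\chi(v)=10A(v)+\sum_i\bigl(2s_i(v)-2t_i(v)-8r_i(v)\bigr).
\]
Otherwise put $b(v;K,K)=0$. The \emph{multiplicity} of a bitangent class $\beta$ is
\[
\mult(\beta)=\frac14\sum b(v;K,K'),
\]
where the sum runs over the types occurring in $\beta$, with $K,K'$ unordered.
\end{definition}

\begin{lemma}\label{lem:total}
If $C$ has Newton polygon $P$, then the sum of all the numbers $b(v;K,K')$ is $b_0(P)$.
\end{lemma}

\begin{proof}
The star of $\gamma(G)$ at $v$ is $\sum_K\Phi(v,K)$. So the sum is finite, and twice its value is the stable self-intersection number of $\gamma(G)$ minus $\sum_v\chi(v)$. The recession fan of $\gamma(G)$ is the fan $\Phi_0$ of $P$, and it has the same self-intersection number. In $\sum_v\chi(v)$ the two ends of each bounded axial edge cancel, which leaves $10A-6s-2t$. Now apply \eqref{eq:b0}.
\end{proof}

Let $v$ be a vertex of $C$, let $K$ be the component of $L_v\cap C$ containing it, and put $Q=Q_v$. Let $J$ be the set of $i$ for which $v$ has a bounded edge in direction $-e_i$. For $i\in J$, let $\mu_i$ and $\nu_i-s_i$ be the sums of $\omega_i(w)$ and of $\rho_i(w)$, respectively, over the vertices $w\ne v$ of $K$ on the $i$th leg. Then $\mu(K)=k+\sum_{i\in J}\mu_i$.

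\begin{lemma}\label{lem:local}
With this notation,
\begin{equation}\label{eq:local}
b(v;K,K)=b_0(Q)+\sum_{i\in J}(\nu_in_i-4s_i)+\sum_{i<j\in J}\nu_i\nu_j.
\end{equation}
We have $\nu_i\ge2s_i$, with equality only if $\mu_i=1$. In particular, $b(v;K,K)\ge b_0(Q)$ when $Q\ne\Delta$.
\end{lemma}

\begin{proof}
The formula follows from $\Phi(v,K)=\Phi_0+\sum_J\nu_iH_i$ and $\chi(v)=10A-6s-2t+8\sum_Js_i$. Let $w$ be the first vertex on the $i$th leg. Then $t_i(w)=s_i$, so \eqref{eq:trap} gives $\rho_i(w)\ge s_i$. Equality requires $\omega_i(w)=1$ and $s_i(w)=r_i(w)$, which means that $\mu_i=1$. The last claim follows from Lemma~\ref{lem:n}.
\end{proof}

For a smooth curve, $\nu_i=2$ for every $i\in J$. Also $n_i=0$ if $Q=\Delta$, while otherwise $|J|\le1$ and $n_i=2$ for $i\in J$. Hence
\begin{equation}\label{eq:smooth}
b(v;K,K)=\begin{cases}
2(|J|-1)(|J|-2)&\text{if }Q=\Delta,\\
0&\text{if }Q=-\Delta,\\
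k-4+\alpha&\text{otherwise.}
\end{cases}
\end{equation}
We call $v$ a \emph{star} if $Q=\Delta$ and $|J|=3$. Its contribution is $4$.

\begin{lemma}\label{lem:cont}
In the situation of \textup{(S)}, $b(v;K,K')$ is the sum of the numbers $b(v'';K_1,K_1')$ of $C'$ with $v''$ near $v$, $K_1\subset U_K$ and $K_1'\subset U_{K'}$. Consequently all the numbers $b(v;K,K')$ and $b_0(Q)$ are non-negative.
\end{lemma}

\begin{proof}
Each vertex $w$ of $C$ splits into a cluster of vertices of $C'$. The functions $\rho_i$ and $\chi$ are additive over the cluster, because the short axial edges cancel in $\chi$. Thus, in a small disc around $v$, the part of the graph $G'$ lying over $U_K$ is a balanced perturbation of $\Phi(v,K)$. The first claim follows from continuity and bilinearity of stable intersections.

Now take $C'$ smooth. Its numbers $b$ are non-negative by \eqref{eq:smooth} and Lemma~\ref{lem:uni}, and so are those of $C$. Lemma~\ref{lem:total} then gives $b_0\ge0$.
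\end{proof}

\begin{corollary}\label{cor:two}
In the situation of Lemma~\ref{lem:local}, if $|J|\ge2$ and $\mu(K)\ge4$, then $b(v;K,K)>0$.
\end{corollary}

\begin{proof}
If $Q\ne\Delta$, all terms of \eqref{eq:local} are non-negative and the last sum is positive. If $Q=\Delta$, the formula reads $4-4|J|+\sum\nu_i\nu_j$. This is at least $4$ when $|J|=3$. When $|J|=2$ it is positive, since some $\mu_i\ge2$ and hence some $\nu_i>2$.
\end{proof}

\section{Bitangents lift in groups of four}

Fix $d\ge4$, and let $\mathbb A=\operatorname{Spec}\Z[a_m]$ be the space of ternary forms $f=\sum a_mx^m$ of degree $d$. Let $I$ be the scheme of triples $(f,\ell,D)$, where $\ell$ is a line, $D$ is an effective divisor of degree $2$ on $\ell$, and $f|_\ell$ vanishes on $2D$. Let $\pi\colon I\to\mathbb A$ be the projection. A \emph{bitangent} of $X=\{f=0\}$ is a point of the geometric fiber $\pi^{-1}(f)$, and its multiplicity is its length in that fiber.

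Let $I^\circ\subset I$ be the open set where $\ell$ has three nonzero coefficients and $D$ lies in the torus. Over a valued field we put $\trop x=(\log|x_i|)_i$. A point of $I^\circ$ then has a tropicalization $(v,p+q)$, where $L_v=\trop\ell$ and $p+q=\trop D$. Let $W\subset\mathbb A$ be the open set over which the fibers of $\pi$ are finite, and let $W^\circ\subset W$ be the open set over which they lie in $I^\circ$.

\begin{lemma}\label{lem:flat}
The map $\pi$ is finite and flat of degree $4N_d$ over $W$. The set $W^\circ$ contains the generic form in every characteristic. In characteristic $2$, every bitangent of a form in $W$ has multiplicity divisible by $4$.
\end{lemma}

\begin{proof}
The pairs $(\ell,D)$ form a smooth projective $\Z$-scheme of relative dimension $4$, and $I$ is a vector bundle over it, cut out by four independent linear conditions on $f$. So $I$ is smooth over $\Z$, with irreducible fibers of the same dimension as those of $\mathbb A$. The proper map $\pi$ has degree $4N_d$ in characteristic $0$ by Pl\"ucker's formula. It is therefore surjective. In each characteristic its generic fiber consists of the generic point of $I$, which lies in $I^\circ$. Over $W$, it is a finite map between regular schemes of equal dimension, and hence flat.

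In a chart, write $\ell$ as $y=u+u'x$ and $D$ as $x^2+\alpha x+\alpha'=0$. In characteristic $2$, the fiber is defined by the divisibility of $f(x,u+u'x)$ by $x^4+\alpha^2x^2+\alpha'^2$. It is thus the preimage of a finite scheme under $(u,u',\alpha,\alpha')\mapsto(u,u',\alpha^2,\alpha'^2)$. This map is flat, bijective and of degree $4$, so it multiplies all lengths by $4$.
\end{proof}

\begin{lemma}\label{lem:spec}
If $f\in W$ has tropical curve $C$, then its bitangents in $I^\circ$ tropicalize into $\B(C)$.
\end{lemma}

\begin{proof}
We must show that at most $\mu(K)$ zeros of $f|_\ell$ tropicalize into $K$ (compare \cite{OR}). View $L_v$ as a skeleton of $\ell$. The function $F-\log|f|$ on $L_v$ is non-negative and vanishes off $C$. By the slope formula, the sum of its outgoing slopes at a point is the stable multiplicity minus the number of zeros there. Summed over $K$, this equals the sum of its slopes at infinity along the unbounded legs of $K$, which is non-negative.
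\end{proof}

\begin{lemma}\label{lem:roots}
Let $f_n$ and $f$ be points of $W^\circ$ over valued fields, not necessarily the same, such that $|P(f_n)|\to|P(f)|$ for every $P\in\Z[a_m]$. Then the tropicalized bitangents of $f_n$ converge to those of $f$, as multisets.
\end{lemma}

\begin{proof}
Order the two points of $D$, which is a flat double cover of $I$. Over a small affine neighborhood of $f$ we obtain a finite free algebra, in which the six affine coordinates of the line and the two points are units. Take a Laurent monomial in these coordinates. The Newton polygon of its characteristic polynomial determines the values of the corresponding linear form on the tropicalized fiber, and these Newton polygons converge. Since a finite multiset in $\R^6$ is determined by its images under integral linear forms, the lemma follows.
\end{proof}

Given $c$ and a non-Archimedean absolute value on a prime field, the \emph{Gauss lift} of $C$ is the form whose coefficients $a_m$ are indeterminates, with
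\[
\Bigl|\sum n_\alpha a^\alpha\Bigr|=\max_\alpha|n_\alpha|\,e^{\langle\alpha,c\rangle}.
\]
It lies in $W^\circ$. The Gauss lift for the trivial absolute value on $\mathbb Q$ is called the \emph{standard lift}.

\begin{proposition}\label{prop:four}
Let $\beta$ be a bitangent class of $C$. The number of bitangents tropicalizing into $\beta$ is the same for all $f\in W^\circ$ with tropical curve $C$, over all valued fields. It is divisible by $4$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:spec} and~\ref{lem:roots}, the number is constant along any continuous path of such forms. Given $f$, normalize $c$ so that $|f_m|\le e^{c_m}$, with equality at the vertices of the dual subdivision. Add indeterminates $\xi_m$ to the coefficients $f_m$, and use the Gauss norm with $|\xi_m|=\tau e^{c_m}$. For $\tau\in[0,1]$ this is a path in $W^\circ$ with constant tropical curve. It starts at $f$, and at $\tau=1$ it induces the same absolute values on $\Z[a_m]$ as a Gauss lift.

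For each prime $l$, letting $|l|$ vary in $[0,1]$ joins the Gauss lift over $\mathbb F_l$ to the standard lift, through the $l$-adic ones. So all these forms give the same number. The Gauss lift over $\mathbb F_2$ shows that it is divisible by $4$.
\end{proof}

It remains to compute this number for one lift.

\begin{proposition}\label{prop:standard}
For every $v,K,K'$, the standard lift of $C$ has exactly $b(v;K,K')$ bitangents of type $(v;K,K')$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:cont} and~\ref{lem:roots}, we may assume that $C$ is smooth and that the $c_m$ are linearly independent over $\mathbb Q$. By Lemmas~\ref{lem:total} and~\ref{lem:flat}, both sets of numbers add up to $4N_d$. It therefore suffices to find \emph{at least} $b(v;K,K')$ bitangents of each type. We work over a complete algebraically closed extension with value group $\R$. Its residue field has characteristic $0$.

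Genericity has the following consequence.
\begin{itemize}
\item[(G)] Two vertices on a line parallel to $e_i$ are joined by an edge.
\end{itemize}
Indeed, the coordinate of a vertex $w$ transverse to $e_i$ is a rational linear form in $c$. It is supported on the three vertices of $Q_w$, or on two of them if $w$ has an edge parallel to $e_i$. Equal forms have equal supports.

There are three cases with $b>0$.

\smallskip
\noindent(i) \emph{The components $K,K'$ are distinct.} By (G), $v$ is not a vertex of $C$. We recall the tropicalization of the Gauss map, which is also found in \cite{IL}. Let $x\in X$ have tropicalization $p$, and put $g_i=x_i\,\partial f/\partial x_i$. The tangent line at $x$ has vertex
\[
p+\sum_i h_ie_i,\qquad h_i=F(p)-\log|g_i(x)|.
\]
Over the interior of an edge $E$ we have $h_i=0$, unless $E$ is parallel to $e_i$.

Suppose that $E=[w,w+\lambda e_i]$. Subtracting a multiple of $f$ from $g_i$ removes all monomials on the line of the dual edge. A monomial at lattice distance $j$ from that line falls behind $F$ at rate $j$ as $p$ moves away from the corresponding endpoint of $E$. So the dominant terms are the apexes of the two adjacent triangles. At distance $\tau$ from $w$ we get $h_i=\min(\tau,\lambda-\tau)$, except on two residue discs over the midpoint, in each of which $g_i$ has a simple zero.

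Over a vertex $w$, the curve reduces to a line minus three points, and the $g_i$ reduce to linear forms with distinct zeros. The zero of $g_i$ is the puncture corresponding to the edge parallel to $e_i$, if there is such an edge. Otherwise $g_i$ has a simple zero in a residue disc over $w$.

We thus find the following annuli in $X$, on which the tropicalized Gauss map is linear.
\begin{itemize}
\item The annulus over a non-axial edge maps onto that edge with speed $1$.
\item If $w$ has no edge parallel to $e_i$, a punctured disc maps onto the ray $w+\R_{>0}e_i$ with speed $1$.
\item For $E=[w,w+\lambda e_i]$, the annulus over the first half of $E$ maps onto $E$ with speed $2$. Two punctured discs map with speed $1$ onto the ray that prolongs $E$.
\end{itemize}
In each case the contact point lies in the component prescribed by $G$, and the speeds add up to the weights of $\Phi(v,K)$ and $\Phi(v,K')$. Take one annulus for $K$ and one for $K'$, with velocity vectors $u$ and $u'$ at $v$. Equality of the two tangent lines reduces to a binomial system with $|\det(u,u')|$ simple solutions, and these lift by Hensel's lemma. Summing over the annuli gives $\Phi(v,K)\cdot\Phi(v,K')$ bitangents.

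\smallskip
\noindent(ii) \emph{The point $v\in K=K'$ is a vertex with $k\ge4$.} Here $\alpha=s+t\le1$. Rescale so that $v=0$. The reduction of $f$ is a monomial times the equation of a rational trinomial curve $Y$ of degree $k$, which is smooth in the torus.

The description of the zeros of the $g_i$ shows that the dual curve $Y^\vee$ has tropical fan $\Phi_0$, with one branch at infinity for each ray. These branches meet the toric boundary transversally, except for one of weight $2$ when $t=1$. In that case $Y$ is $xy^j(1-y)=1$ in suitable coordinates. If $u_xx+u_yy+u_0$ is its tangent line, then $u_0/u_y=-1+2(1-y)+\cdots$, so this branch is also smooth. The Newton polygon of $Y^\vee$ has normalized area $2k+2-4s$ and perimeter $6-2s$. By Pick's formula, the singularities of $Y^\vee$ in the torus have total delta invariant
\[
\delta=k-1-s.
\]

When $s=1$, one puncture of $Y$ maps into the dual torus. Then $Y$ is $x=y^j(1-y)$, and the tangent at the puncture is $x=1-y$. It meets $Y$ where $(1-y)(y^j-1)=0$, so it is an ordinary tangent and a smooth point of $Y^\vee$. Thus all the singularities counted by $\delta$ come from points of $Y$ in the torus.

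The total inflection weight of $Y$ is $3k-6$. The weight of a point is the sum of its vanishing sequence minus $3$. The orders of $x_0,x_1,x_2$ at the three punctures add up to $3k$. At an axial puncture these orders are $(0,1,1)$ or $(1,0,0)$, and the vanishing sequence exceeds them in total by at least $1$ or $2$, respectively. So the inflection weight in the torus is
\[
\kappa\le(3k-6)-(3k-9+t+2s)=3-t-2s.
\]

A singular point of $Y^\vee$ accounts for bitangents of total multiplicity equal to its delta invariant minus the inflection weight of its branches. To see this, deform the complex curve to a general one of degree $d$. The parametrized branches of the dual deform with constant total delta invariant and acquire only nodes and ordinary cusps, one cusp for each unit of inflection weight. Hence the reduction of $f$ has isolated bitangents in $I^\circ$ of total multiplicity at least $\delta-\kappa\ge k-4+\alpha$. The map $\pi$ is flat at these points, so they lift, with their multiplicities, to bitangents tropicalizing to $(v,2v)$.

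\smallskip
\noindent(iii) \emph{The point $v\in K=K'$ is a star.} If $v$ is moved slightly, $K$ breaks into components with multiplicities $(1,1,1,1)$ or $(2,1,1)$. So this type forms a whole class, and by Proposition~\ref{prop:four} it suffices to find one bitangent in it. (See also \cite[Proposition 3.12]{LM} for this configuration.)

Rescale and divide by a monomial to write the equation as $x_0+x_1+x_2+R=0$. Let $\lambda_i$ be the length of the $i$th edge at $v$. Every monomial of $R$ has a negative exponent. If its $i$th exponent is $-r<0$, then its coefficient has absolute value at most $e^{-r\lambda_i}$. Equality holds only for the apex $M_i$ of the triangle at the far end of the $i$th edge, which has $r=1$.

By genericity, $\lambda_i=\lambda_j$ if and only if $M_i=M_j$. The three apexes cannot all coincide, so we may assume that $\lambda_0\le\lambda_2\le\lambda_1$ and $\lambda_0<\lambda_1$. Put $M=M_0$. Its coefficient $\epsilon$ is strictly the largest in $R$, and $M$ has a negative exponent in $x_i$ only if $M_i=M$.

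The tangent line at $x$ has coefficients $(1,1,1)+\nabla R(x)$. As a rescaled coordinate on the dual plane we use $z=\epsilon^{-1}\nabla R$ modulo $(1,1,1)$. Its reduction is a linear form on the line $Y\colon x_0+x_1+x_2=0$. For a point $P\in Y$, let $z_M(P)$ be the linear form on $Y$ that agrees with $M$ to first order at $P$. Let $P_i$ be the point $x_i=0$ of $Y$.

Suppose that $\lambda_i>\lambda_0$. Consider the circle $|x_i|^2=e^{\lambda_0-\lambda_i}$ over the $i$th edge, with unit coordinate $\xi_i$ proportional to $x_i$. By the bounds above, only $M$ and $M_i$ contribute to the reduction of $z$ there. That reduction is
\[
z_M(P_i)\pm\xi_i^{-2}x_i.
\]

If $\lambda_2>\lambda_0$, then $M=x_1^ax_2^{2-a}/x_0$ with $0\le a\le2$. On $Y$ this is $\pm x_1x_2/x_0$ plus a linear form. So $z_M(P_1)-z_M(P_2)=\pm(x_1-x_2)$, and the images of the two circles cross transversally, at nonzero values of $\xi_1^{-2}$ and $\xi_2^{-2}$.

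If $\lambda_2=\lambda_0$, then $M=x_1^3/(x_0x_2)$ and $z_M(P_1)=0$. Over the vertex, $z$ reduces to $z_M$. On $Y$ we have
\[
M-4x_1=\frac{x_1(x_0-x_2)^2}{x_0x_2}.
\]
So at $P=(1,-2,1)$ we have $z_M(P)=4x_1$, and the derivative of $z_M$ is a nonzero multiple of $x_0-x_2$. This branch crosses the image of the first circle transversally. In both cases Hensel's lemma gives a bitangent of the required type.
\end{proof}

Finally, we define the specialization of a bitangent $z$ of $X$ that need not lie in $I^\circ$. Take a polydisc around the identity in $\mathrm{GL}_3$, so small that all the curves $gX$ have tropicalization $C$. The $g$ with $gz\in I^\circ$ form the complement of a hypersurface in this polydisc, which is connected as a Berkovich space \cite[\S3.3]{Be}. By Lemma~\ref{lem:spec}, the corresponding points $\trop(gz)$ lie in a single class. We call this class the \emph{specialization} of $z$. If $z\in I^\circ$, it is simply the class of $\trop z$.

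\begin{theorem}\label{thm:lift}
Let $X$ be a plane curve of degree $d\ge4$ with finitely many bitangents, over an algebraically closed and non-trivially valued non-Archimedean field. Suppose that its tropicalization $C$ has degree $d$. Then every bitangent class $\beta$ of $C$ is the specialization of exactly $4\mult(\beta)$ bitangents of $X$, counted with multiplicity.
\end{theorem}

\begin{proof}
After replacing $X$ by $gX$ for a general $g$ near the identity, its equation lies in $W^\circ$. Now combine Propositions~\ref{prop:four} and~\ref{prop:standard}.
\end{proof}

The finiteness hypothesis holds, for example, for every smooth curve in characteristic $0$. There is no condition on the residue characteristic.

\section{The $N_d$ bitangent classes of a tropical plane curve}

We still have to show that no class has multiplicity zero. To do so, we move an arbitrary bitangent within its class until it reaches a type with $b>0$.

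Let $C$ have degree $d\ge4$. By a \emph{region} we mean one of the following sets:
\begin{itemize}
\item a half-strip $E+\R_{\ge0}e_i$, where $E$ is a bounded edge meeting translates of $H_i$ with multiplicity at least $2$;
\item a sector $w+\R_{\ge0}e_i+\R_{\ge0}e_l$, where $w$ is the endpoint of a ray $E$ of weight at least $2$ in direction $e_i+e_l$.
\end{itemize}
For $v$ in a region $\sigma$, the line $L_v$ is tangent at a point $p_\sigma(v)\in E$ that depends continuously on $v$. By \eqref{eq:rho}, for each $v\in\partial\sigma$ there is an $x\in G$ with $(\gamma(x),p(x))=(v,p_\sigma(v))$.

\begin{lemma}\label{lem:tangent}
If $\Phi(v,K)\ne0$, then $\mu(K)\ge2$. If $\mu(K)\ge2$ and $\Phi(v,K)=0$, then $v$ lies in the interior of a region $\sigma$ with $p_\sigma(v)\in K$.
\end{lemma}

\begin{proof}
For the first claim, (S) lets us assume that $v=\gamma(x)$ and $p(x)\in K$, with $x$ in the interior of an edge of $G$. Suppose that $x$ lies on a bounded edge $E$ of $C$. Then $v$ has multiplicity at least $2$ unless $E$ is axial, in which case $K$ contains both $v$ and an endpoint of $E$. Suppose instead that $x$ lies on the $i$th ray attached at $w$. By \eqref{eq:rho}, either $\omega_i(w)\ge2$, or $w$ has a bounded edge parallel to $e_i$. In the latter case $K$ contains a second point of the stable intersection.

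Now let $\Phi(v,K)=0$ and $\mu(K)\ge2$. Then $v$ is neither a vertex nor a point of a bounded edge in $K$. If $K$ contained a vertex $w\ne v$, on the $i$th leg say, then $\rho_i(w)=0$, and \eqref{eq:rho} would give $\mu(K)=1$. So $K$ lies in the interior of an edge. It is either a transverse intersection point of multiplicity at least $2$, or a subray, starting at $v$, of a ray of weight at least $2$. In both cases $v$ is interior to a region.
\end{proof}

\begin{lemma}\label{lem:move}
Let $v$ be a vertex of a tropical curve with any Newton polygon, and let $K$ be its component in $L_v\cap C$. Suppose that $v$ has a bounded edge $[v,w']$ of direction $2e_i-e_j$, where $i\ne j$, and that $\rho_i(w)>0$ for some vertex $w\in K$ on the closed $i$th leg. Then some number $b(v';K_1,K_2)$ is positive. If $C$ has degree $d\ge4$, this type lies in the class of $(v,2v)$.
\end{lemma}

\begin{proof}
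Write $w'=v+\lambda(2e_i-e_j)$, and put $v'=v+2\lambda e_i=w'+\lambda e_j$. Since $\omega_j(w')\ge2$, we have $\rho_j(w')>0$. So two rays of $G$ cross at $v'$. Let $K_1\ni v$ and $K_2\ni w'$ be the corresponding components of $L_{v'}\cap C$. If they are distinct, then $b(v';K_1,K_2)>0$. If they coincide, then $v'$ is a vertex with $i,j\in J$. The points $v,v',w'$ give $\mu(K_1)\ge4$, and Corollary~\ref{cor:two} applies.

For $0<\tau<\lambda$, the line with vertex $v+2\tau e_i$ is tangent at $v$ by Lemma~\ref{lem:tangent}. It is also tangent at the isolated intersection point $v+\tau(2e_i-e_j)$. The closure of this path of bitangents joins $(v,2v)$ to $(v',v+w')$.
\end{proof}

\begin{lemma}\label{lem:zero}
Let $Q$ be a lattice polygon with $k\ge4$ and $b_0(Q)=0$. Then, for some $i\ne j$, it has $\omega_i\ge2$ and an edge with outer normal $2e_i-e_j$.
\end{lemma}

\begin{proof}
Choose a lattice point of $Q$ on each side of the circumscribed triangle $k\Delta$. These points lie in a lattice triangle $Q'\subset Q$, which has the same value of $k$. Take a tropical curve with Newton polygon $Q$ having a vertex $v$ with $Q_v=Q'$. All its numbers $b$ vanish, by Lemmas~\ref{lem:total} and~\ref{lem:cont}. So $b_0(Q')=0$ by Lemma~\ref{lem:local}.

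By Lemma~\ref{lem:app} in the appendix, $Q'=\conv\{(0,0),(1,0),(2,2)\}$ up to symmetry. This triangle has $\omega_1=2$, so $\rho_1(v)>0$, and it has an edge with outer normal $2e_1-e_2$. By Lemma~\ref{lem:move}, the dual edge cannot be bounded. Hence this edge of $Q'$ lies on the boundary of $Q$.
\end{proof}

\begin{proposition}\label{prop:pos}
Every bitangent class $\beta$ of $C$ contains a type with $b>0$.
\end{proposition}

\begin{proof}
We distinguish two cases.

\smallskip
\noindent(i) \emph{Every type in $\beta$ has $K\ne K'$.} Consider a path of lines with two marked points of tangency that starts in $\beta$. The set of times at which it lies in $\beta$ is closed, and it is open by (S). So we may move the two tangencies freely.

We first arrange that both fans $\Phi(v,K)$ and $\Phi(v,K')$ are nonzero. If both vanish, then $v$ is interior to two regions by Lemma~\ref{lem:tangent}, and we move it until it reaches the boundary of one of them. Suppose now that only $\Phi(v,K)$ vanishes. Then $v$ is interior to a region $\sigma$, and the other tangency comes from a point $x\in G$. Since $G$ is connected and $\partial\sigma\subset\gamma(G)$, we can move $x$ in $G$ until $\gamma(x)$ first reaches $\partial\sigma$. At that moment both fans are nonzero.

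If their intersection number is zero, they lie on one Euclidean line. Choose a direction $u$ along this line that is none of $e_0,e_1,e_2$. Follow the two edges of $G$ in direction $u$ until one of them ends. Both fans are still nonzero there. If the intersection number is again zero, then by balancing both continue in direction $u$, and we repeat. The graph $G$ has no unbounded edge in direction $u$, so the process ends at a type with $b>0$.

\smallskip
\noindent(ii) \emph{Some type in $\beta$ has $K=K'$.} If $v\notin K$, slide $v$ along a leg until it reaches $K$. If $v$ is then interior to an edge, slide it to an endpoint, with both marked points at $v$. During these moves the multiplicity is constant, except that it may rise at the last moment. We may therefore assume that $(v,2v)\in\beta$, where $v$ is a vertex with $\mu(K)\ge4$. We use the notation of Lemma~\ref{lem:local}.

By Corollary~\ref{cor:two} we may assume that $|J|\le1$. If $Q=\Delta$, then $|J|=1$. We slide $v$ in the same way to the other end of its bounded edge, where the dual cell is not $\Delta$, and start again. So let $Q\ne\Delta$, and suppose that $b(v;K,K)=0$. Then every term of \eqref{eq:local} vanishes. Thus $b_0(Q)=0$, and if $J=\{i\}$, then $n_i=2$ and $\mu_i=1$. In particular $k\ge3$.

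If $k\ge4$, Lemma~\ref{lem:zero} provides an edge at $v$ of direction $2e_i-e_j$ with $\rho_i(v)>0$. If $k=3$, then $J$ is nonempty, say $J=\{1\}$. By Lemma~\ref{lem:n}, $Q$ is a unimodular triangle, so up to symmetry $Q=\conv\{(0,0),(0,1),(1,2)\}$. Then $v$ has an edge of direction $2e_1-e_2$, and $\rho_1>0$ at the next vertex on the first leg. In either case the edge is bounded because $C$ has degree $d$, and Lemma~\ref{lem:move} finishes the proof.
\end{proof}

We can now prove the count announced in the introduction.

\begin{theorem}\label{thm:count}
Let $C$ be a tropical plane curve of degree $d\ge4$. Then $\mult(\beta)$ is a positive integer for every bitangent class $\beta$, and
\[
\sum_\beta\mult(\beta)=\frac{d(d-2)(d^2-9)}8.
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:standard}, $4\mult(\beta)$ is the number of bitangents of the standard lift that tropicalize into $\beta$. These numbers add up to $4N_d$, and they are divisible by $4$ by Proposition~\ref{prop:four}. They are positive by Proposition~\ref{prop:pos} and Lemma~\ref{lem:cont}.
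\end{proof}

For a smooth quartic, it follows that each of the seven classes of \cite{BLMPR} has multiplicity one. In higher degree the situation is as follows.

\begin{proposition}\label{prop:sharp}
For every $d\ge4$, there is a smooth tropical curve of degree $d$ with exactly $N_d$ bitangent lines, each forming its own class. For every $d\ge5$, there is a smooth tropical curve of degree $d$ with fewer than $N_d$ classes.
\end{proposition}

\begin{proof}
Take $c_m$ generic and close to $-(m_0^2+m_1^2+m_2^2)$, so that every cell is $\pm\Delta$. There are no regions, and $\gamma(G)$ is the sum of the cycles $2(w+\Lambda)$ over the vertices $w$ dual to $-\Delta$. By genericity, distinct edges of $C$ span distinct lines, and three such lines are concurrent only at a vertex of $C$. By Lemma~\ref{lem:tangent} and (G), a bitangent therefore has its vertex at a star, or at a transverse crossing of exactly two rays of weight $2$. These points are isolated, and each supports a single type, with $b=4$. So there are $N_d$ of them.

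For $d\ge5$, consider the triangles with a vertex at $(0,0)$ and opposite edges $[(1,2),(1,3)]$, $[(1,3),(1,4)]$ and $[(1,4),(0,1)]$. They form a regular triangulation of a trapezoid in $d\Delta$. Extend it to a regular unimodular triangulation, by giving very low heights to the other lattice points, taking the concave hull and perturbing. By \eqref{eq:smooth}, the three dual vertices contribute $1$, $2$ and $2$. A line with its vertex on one of the two edges joining them meets $C$ there with multiplicity $4$ or $5$. So all three lie in one class, whose multiplicity is at least $5/4$, and hence at least $2$.
\end{proof}

\begin{corollary}\label{cor:family}
Let $C'$ be sufficiently close to $C$. Then every class of $C'$ lies near exactly one class of $C$, and $\mult(\beta)$ is the sum of the multiplicities of the classes near $\beta$.
\end{corollary}

\begin{proof}
As $c$ varies, the sets $\B(C)$ form a family described by linear inequalities, which is closed by (S). With the marked points ordered, it is a finite union of closed polyhedra. Hence $\B(C')$ lies uniformly close to $\B(C)$. Distinct classes of $C$ are disjoint closed polyhedral sets, so they are at positive distance. This proves the first claim. The second follows by applying Lemma~\ref{lem:roots} to the standard lifts.
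\end{proof}

Lee and Len \cite[\S4]{LL} describe the bitangent classes of a non-smooth quartic as deformation classes. They describe the multiplicity of a class as the number of classes of nearby smooth quartics that converge to it. With this description their multiplicity is ours, by Corollary~\ref{cor:family}, and the case $d=4$ of Theorem~\ref{thm:lift} is the conjecture at the end of their paper.

\appendix
\section{Lattice triangles with $b_0=0$}

Here we supply the classification used in Lemma~\ref{lem:zero}.

\begin{lemma}\label{lem:app}
Let $Q$ be a lattice triangle with $k\ge4$. Then $b_0(Q)>0$, unless $Q$ is $\conv\{(0,0),(1,0),(2,2)\}$ up to translation and symmetry.
\end{lemma}

\begin{proof}
For a triangle, $s_i\omega_i=A$ whenever $s_i>0$. We evaluate \eqref{eq:b0} according to the number of nonzero $s_i$.

\smallskip
\noindent\emph{Three.} Then $Q=k\Delta$ and $b_0=4N_k>0$.

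\smallskip
\noindent\emph{Two.} We may take $Q=\conv\{(0,0),(a,0),(0,k)\}$ with $1\le a<k$. Then $A=ak$ and
\[
2b_0=A(A-11)+6(a+k).
\]
For $a=1$ this is $(k-2)(k-3)>0$. For $a\ge2$ we have $A\ge8$, so it is at least $-24+36$.

\smallskip
\noindent\emph{One.} We may take $Q=\conv\{(0,0),(s,0),(a,\omega)\}$, and by symmetry $2a\ge s-\omega$. Then $k'=\max(a,s)+\omega\ge k$, with equality only if $a\ge s$. We have
\[
2b_0=sT+2t,\qquad T=\omega\bigl(s(\omega-2)+2k'-11\bigr)+6.
\]
Suppose that $k'\ge5$. For $\omega=1$ we get $T=2k'-s-5\ge k'-4$. For $\omega=2$ we get $T=4k'-16$, and for $\omega\ge3$ we get $T\ge6$. So $T>0$.

If $k'=4$, then $a\ge s$ and $a+\omega=4$. For $\omega=1,2,3$ we find $T=3-s,\,0,\,0$, all non-negative. If $a=s$, then $t>0$. If $a>s$, then either $\omega=1$ and $T>0$, or $(s,a,\omega)=(1,2,2)$, which is the stated exception.

\smallskip
\noindent\emph{None.} Here $2b_0=A(A+2k'-9)+2t$, which is positive for $k'\ge5$. For $k'=4$ it can vanish only if $A=1$ and $t=0$, and Lemma~\ref{lem:uni} excludes this.

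Let $k'=3$, and place $-Q$ in $3\Delta$. Since $\sum\omega_i=k+k'\ge7$, some $\omega_i$ equals $3$. So we may assume that $-Q$ has one vertex at the origin and another on the line $x+y=3$. Then $k=\max x+\max y$ on $-Q$. If $-Q$ contains a second corner of $3\Delta$, then $A\ge3$ and $t\ge3$. Otherwise, up to symmetry, its other vertices are $(2,1)$ and either $(0,2)$ or $(1,2)$. This gives $A=4$, or $A=3$ and $t=1$. In each case $A(A-3)+2t>0$.

Finally, if $k'\le2$, then $k\ge4$ forces $Q=-2\Delta$, for which $b_0=4$.
\end{proof}

\end{document}
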